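\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\goestau}{\xrightarrow{\tau}}

\begin{document}

\title[Short proofs of two metrization theorems]
{Short proofs of the metrization theorems for unbounded and minimal topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2017, M.~Kandi\'c and M.A.~Taylor determined when the unbounded topology
of a metrizable locally solid vector lattice is metrizable, and when a
minimal locally solid topology is metrizable. We give short, self-contained
proofs of both theorems at full strength. They rest on one density criterion,
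whose harder half comes from the fact that the infimum of two vectors lies
below any weighted average of them. The first theorem follows by a single
cycle of implications, without order completions or $C(K)$-representations.
The second is obtained from the definition of minimality, without the theory
of Lebesgue and Fatou topologies.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In what follows, $\tau$ denotes a locally solid topology on an Archimedean
vector lattice $X$, and ``countable'' includes ``finite''. A net
$(x_\alpha)$ is null for the \term{unbounded topology} $u\tau$ when
$|x_\alpha|\wedge a\goestau0$ for each $a\in X_+$; see \cite{T}. We call
$\tau$ \term{minimal} if it is Hausdorff and no strictly coarser locally
solid topology is Hausdorff. The model for both notions is convergence in
measure.

Kandi\'c and Taylor \cite{KT} characterized metrizability in both settings.
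For metrizable $\tau$, they showed that $u\tau$ is metrizable iff some
countable set generates a dense ideal, and gave two further equivalent
conditions on the topological completion \cite[Theorem 4.3]{KT}. For minimal
$\tau$, they showed that metrizability amounts to the countable sup property
together with the existence of a countable order basis
\cite[Theorem 4.9]{KT}. We reprove these results as
Theorems~\ref{unbounded} and~\ref{minimal}. Each section begins with an
account of the earlier arguments, of what is borrowed from them, and of what
is removed.

Let us fix the terminology. We write $I(A)$ for the ideal generated by a set
$A$, and $A^d$ for its disjoint complement. A vector $e\ge0$ is a
\term{quasi-interior point} if $I(\{e\})$ is $\tau$-dense. A set $A$ is an
\term{order basis} if $A^d=\{0\}$, that is, if the band it generates is $X$.
Passing to moduli, we always take order bases inside $X_+$. The lattice $X$
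has the \term{countable sup property} if each set with a supremum has a
countable subset with the same supremum. We use without mention the
inequality $(x+y)\wedge z\le x\wedge z+y\wedge z$ for $x,y,z\in X_+$.

A \term{Riesz pseudonorm} is a subadditive map $\rho\colon X\to[0,\infty)$
such that $\rho(x)\le\rho(y)$ whenever $|x|\le|y|$, and
$\rho(\lambda x)\to0$ as $\lambda\to0$ for each $x$. Besides vector lattice
arithmetic, the proofs use only two textbook facts; see
\cite[Chapter 2]{AB}.
\begin{itemize}
\item The locally solid topologies are exactly those generated by families of
Riesz pseudonorms. A Hausdorff locally solid topology is metrizable iff it is
generated by countably many of them, iff it is generated by one.
\item The topological completion $(\widehat X,\widehat\tau)$ of a metrizable
locally solid vector lattice is a metrizable locally solid vector lattice.
Its positive cone is closed, and it contains $X$ as a dense sublattice.
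\end{itemize}

Let $\mathcal P$ be the set of all $\tau$-continuous Riesz pseudonorms. For
$\rho\in\mathcal P$ and $a\in X_+$, the formula
\[
  \rho_a(x):=\rho(|x|\wedge a)
\]
defines a Riesz pseudonorm with $\rho_a\le\rho$. Given any set
$A\subseteq X_+$, let $u_A\tau$ be the topology generated by
$\{\rho_a:\rho\in\mathcal P,\ a\in A\}$. Its null nets are those with
$|x_\alpha|\wedge a\goestau0$ for all $a\in A$, and
\[
  u_A\tau\subseteq u_{X_+}\tau=u\tau\subseteq\tau .
\]
If $\tau$ is Hausdorff, the common kernel of these pseudonorms is $A^d$. In
that case, $u_A\tau$ is Hausdorff iff $A$ is an order basis.

\section{Unbounded topologies generated by sets}

The density criterion, Proposition~\ref{criterion} below, is
\cite[Corollary 3.5]{KT}. Its ``if'' part, for which we give the usual
argument, goes back to \cite[Section 9]{T}. The converse is proved in
\cite{KT} by passing to an order completion and applying the theorems of
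Kakutani and Dini. Bilokopytov \cite{B2} later extended the comparison of
unbounded topologies to idempotent locally solid convergences.

All that the converse requires is the next inequality. With $n$ in place of
$n+1$, it occurs in Bilokopytov's proof of \cite[Proposition 3.3]{B1}, where
it is derived from a disjointness relation. We therefore claim no priority
for the inequality, or for avoiding representations in the criterion. Here
the inequality is obtained simply by averaging.

\begin{lemma}\label{average}
If $x,a\in X_+$ and $n\in\mathbb N$, then
$(x-na)^+\wedge a\le\frac1{n+1}x$.
\end{lemma}

\begin{proof}
Take positive parts in
\[
  (x-na)\wedge a\le\tfrac1{n+1}(x-na)+\tfrac n{n+1}a=\tfrac1{n+1}x.\qedhere
\]
\end{proof}

\begin{proposition}\label{criterion}
For $A\subseteq X_+$, we have $u_A\tau=u\tau$ iff $I(A)$ is $\tau$-dense.
\end{proposition}

\begin{proof}
Let $u_A\tau=u\tau$ and $x\in X_+$. Consider the net $y_b:=(x-b)^+$, indexed
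by the upward directed set $I(A)_+$. If $a\in A$ and $b\ge na$, then
$y_b\wedge a\le\frac1{n+1}x$ by Lemma~\ref{average}. Thus $(y_b)$ is null for
$u_A\tau=u\tau$, and so $y_b=y_b\wedge x\goestau0$. Hence $x$ is a
$\tau$-limit of the vectors $x-y_b=x\wedge b\in I(A)$.

Now let $I(A)$ be dense, and let $(x_\alpha)$ be $u_A\tau$-null. If
$b\in I(A)$, then $|b|$ lies below a finite sum of members of $A$, so
$|x_\alpha|\wedge|b|\goestau0$. For $x\in X_+$ we have
$|x_\alpha|\wedge x\le|x_\alpha|\wedge|b|+|x-b|$. Therefore, for every
$\rho\in\mathcal P$,
\[
  \limsup_\alpha\rho(|x_\alpha|\wedge x)\le\inf_{b\in I(A)}\rho(x-b)=0.
  \qedhere
\]
\end{proof}

\begin{lemma}\label{countable}
If $A\subseteq X_+$ and $u_A\tau$ is metrizable, then $u_A\tau=u_C\tau$ for
some countable $C\subseteq A$.
\end{lemma}

\begin{proof}
Each member of a countable base at zero contains a finite intersection of
sets $\{\rho_a<\varepsilon\}$ with $\rho\in\mathcal P$, $a\in A$ and
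$\varepsilon>0$. Choose one such intersection for each member, and let $C$
consist of the vectors $a$ that occur.
\end{proof}

\section{Metrizability of unbounded topologies}

The Banach lattice case of the next theorem is \cite[Theorem 3.2]{KMT}, and
complete locally convex-solid spaces were treated in \cite{DEM}. The general
statement is \cite[Theorem 4.3]{KT}. It is proved there through six
implications, which call on the representation argument mentioned above and
on results from \cite{T} about ideals and about dense sublattices.

We keep the series used in \cite{KT} and the form of the metric used in
\cite{KMT}. By passing to the completion first, we need to construct a metric
only in the presence of a quasi-interior point. Three of the four
implications are then instances of Proposition~\ref{criterion}.

\begin{theorem}[Kandi\'c--Taylor]\label{unbounded}
Suppose that $\tau$ is metrizable. TFAE:
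\begin{enumerate}
\item $I(A)$ is $\tau$-dense for some countable set $A\subseteq X$;
\item $u\tau$ is metrizable;
\item $u\widehat\tau$ is metrizable;
\item $\widehat X$ has a quasi-interior point.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a Riesz pseudonorm $\rho$ that generates $\widehat\tau$.

(i)$\Rightarrow$(iv): List $A\cup\{0\}$ as a sequence $(a_n)$, and choose
$\lambda_n>0$ with $\rho(\lambda_na_n)\le2^{-n}$. Then
$e:=\sum_n\lambda_n|a_n|$ converges in $\widehat X$, and
$e\ge\lambda_n|a_n|$ for all $n$ because the cone is closed. The ideal
generated by $e$ contains $I(A)$, so it is dense in $\widehat X$.

(iv)$\Rightarrow$(iii): Let $e$ be a quasi-interior point of $\widehat X$. By
Proposition~\ref{criterion}, the Hausdorff topology $u\widehat\tau$ equals
$u_{\{e\}}\widehat\tau$. It is therefore given by the metric
$\rho(|x-y|\wedge e)$.

(iii)$\Rightarrow$(ii): The set $X_+$ generates a dense ideal of
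$\widehat X$. By Proposition~\ref{criterion},
$u\widehat\tau=u_{X_+}\widehat\tau$, and the latter topology restricts to
$u\tau$ on $X$ by the description of its null nets.

(ii)$\Rightarrow$(i): By Lemma~\ref{countable}, $u\tau=u_C\tau$ for a
countable set $C\subseteq X_+$. By Proposition~\ref{criterion}, $I(C)$ is
dense.
\end{proof}

\section{Metrizability of minimal topologies}

For lattices with a weak unit, Theorem~\ref{minimal} is due to Conradie
\cite{C}. The proof of the general case in \cite[Theorem 4.9]{KT} draws on
three substantial results: minimal topologies are Lebesgue and unbounded
\cite[Theorem 6.4]{T}; a metrizable Lebesgue topology forces the countable
sup property \cite[Theorem 5.33]{AB}; and the theorem on carriers of Fatou
topologies \cite[Theorem 4.17]{AB}. None of them is needed here. From
\cite{KT} we keep the last step, in which minimality identifies $\tau$ with a
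coarser metrizable topology.

We first restate the order condition. The lemma involves no topology. It is a
variant of the classical descriptions of the countable sup property in
\cite[\S29]{LZ}, and its proof uses standard devices.

\begin{lemma}\label{bases}
TFAE:
\begin{enumerate}
\item $X$ has the countable sup property and a countable order basis;
\item every order basis of $X$ contains a countable order basis.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Let $A$ be an order basis. For each $e\in X_+$,
\begin{equation}\label{sup}
  e=\sup\{e\wedge b:b\in I(A)_+\}.
\end{equation}
Indeed, if $w$ is an upper bound of this set, then $(e-w)^+\le(e-na)^+$ for
all $a\in A$ and $n\in\mathbb N$. By Lemma~\ref{average} and the Archimedean
property, $(e-w)^+\in A^d=\{0\}$.

Let $E$ be a countable order basis. For each $e\in E$, countably many vectors
$b$ suffice in \eqref{sup}, and all of these lie in $I(C)$ for one countable
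$C\subseteq A$. The band generated by $C$ contains $E$, so it equals $X$.

(ii)$\Rightarrow$(i): The order basis $X_+$ contains a countable one. After
translating and changing signs, it remains to show that a non-empty set $D$
with $\inf D=0$ has a countable subset with infimum $0$. Fix $v\in D$, and
for $k\in\mathbb N$ put
\[
  A_k:=\bigl\{a\in X_+: a\perp(d-\tfrac1kv)^+\text{ for some }d\in D\bigr\}.
\]
This set contains $(\frac1kv-d)^+$ for each $d\in D$. So if
$0\le z\in A_k^d$, then
\[
  z\wedge\tfrac1kv\le z\wedge d+z\wedge(\tfrac1kv-d)^+\le d
  \qquad(d\in D),
\]
whence $z\perp v$. Taking $d=v$ shows that $z\in A_k$, and so $z=0$. Thus
$A_k$ is an order basis, and it contains a countable order basis $C_k$.

For each $k$ and each $a\in C_k$, choose $d$ as in the definition of $A_k$.
These vectors, together with $v$, form a countable set $D_0\subseteq D$. If
$z$ is a lower bound of $D_0$, then $(z-\frac1kv)^+\in C_k^d=\{0\}$ for every
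$k$, so $z\le0$. Hence $\inf D_0=0$.
\end{proof}

\begin{theorem}[Kandi\'c--Taylor]\label{minimal}
A minimal topology $\tau$ on $X$ is metrizable iff $X$ has the countable sup
property and a countable order basis.
\end{theorem}

\begin{proof}
If $A$ is an order basis, then $u_A\tau$ is Hausdorff, so minimality gives
\begin{equation}\label{min}
  u_A\tau=u\tau=\tau .
\end{equation}
We show that $\tau$ is metrizable iff Lemma~\ref{bases}(ii) holds.

Let $\tau$ be metrizable and $A$ an order basis. By \eqref{min} and
Lemma~\ref{countable}, $\tau=u_C\tau$ for a countable $C\subseteq A$. As
$\tau$ is Hausdorff, $C$ is an order basis.

For the converse, let $N_\rho$ denote the kernel of $\rho\in\mathcal P$,
which is a closed ideal. We claim that
$S:=\bigcup_{\rho\in\mathcal P}(N_\rho^d)_+$ is an order basis. Let
$0\le x\in S^d$ and $\rho\in\mathcal P$. The pseudonorm
$\rho_x\in\mathcal P$ vanishes on $(N_\rho\cup N_\rho^d)_+$. This set is an
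order basis, so it generates a dense ideal by \eqref{min} and
Proposition~\ref{criterion}. Hence $\rho_x=0$, and $\rho(x)=\rho_x(x)=0$.
Since $\rho$ was arbitrary, $x=0$.

By hypothesis, $S$ contains a countable order basis $\{s_n\}$, say with
$s_n\in N_{\rho_n}^d$, where $\rho_n\in\mathcal P$. A vector on which every
$\rho_n$ vanishes is disjoint from every $s_n$, hence is zero. The $\rho_n$
therefore generate a metrizable locally solid topology coarser than $\tau$.
By minimality, it is $\tau$.
\end{proof}

\begin{remark}
The set $S$ is the positive part of the carrier of $\tau$
\cite[Definition 4.15]{AB}. The claim above thus proves order density of the
carrier directly from minimality, and this is what allows us to bypass the
Lebesgue and Fatou properties. The device of testing against an ideal
together with its disjoint complement also appears in \cite[Section 9]{T}.
\end{remark}

\begin{thebibliography}{KMT17}

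\bibitem[AB03]{AB}
C.D.~Aliprantis and O.~Burkinshaw,
\emph{Locally solid Riesz spaces with applications to economics},
2nd ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem[Bil23]{B1}
E.~Bilokopytov,
\emph{Locally solid convergences and order continuity of positive operators},
J. Math. Anal. Appl. \textbf{528} (2023); arXiv:2202.02536.

\bibitem[Bil24]{B2}
E.~Bilokopytov,
\emph{Composition of locally solid convergences}, arXiv:2407.17752.

\bibitem[Con05]{C}
J.~Conradie,
\emph{The coarsest Hausdorff Lebesgue topology},
Quaest. Math. \textbf{28} (2005), 287--304.

\bibitem[DEM18]{DEM}
Y.A.~Dabboorasad, E.Y.~Emelyanov and M.A.A.~Marabeh,
\emph{$um$-Topology in multi-normed vector lattices},
Positivity \textbf{22} (2018), 653--667.

\bibitem[KMT17]{KMT}
M.~Kandi\'c, M.A.A.~Marabeh and V.G.~Troitsky,
\emph{Unbounded norm topology in Banach lattices},
J. Math. Anal. Appl. \textbf{451} (2017), 259--279.

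\bibitem[KT18]{KT}
M.~Kandi\'c and M.A.~Taylor,
\emph{Metrizability of minimal and unbounded topologies},
J. Math. Anal. Appl. \textbf{466} (2018), 144--159; arXiv:1709.05407.

\bibitem[LZ71]{LZ}
W.A.J.~Luxemburg and A.C.~Zaanen,
\emph{Riesz spaces I}, North-Holland, Amsterdam, 1971.

\bibitem[Tay19]{T}
M.A.~Taylor,
\emph{Unbounded topologies and $uo$-convergence in locally solid vector
lattices}, J. Math. Anal. Appl. \textbf{472} (2019), 981--1000;
arXiv:1706.01575.

\end{thebibliography}

\end{document}
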